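# The collision kernel of the periodic Lorentz gas: exact order and second-order asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of magnitude of the Boltzmann–Grad collision kernel for long flights, at all angles and in all dimensions. This was open for $d\ge4$. We improve the error term in the asymptotic formula of Marklof and Strömbergsson, find the next term, and obtain the second term in the tail of the free path distribution, in closed form for $d=3$.

## 1. Results

Let $d\ge3$, $n=d-1$, and let $B$ be the open unit ball in $\mathbb R^n$. The Boltzmann–Grad limit of the periodic Lorentz gas in $\mathbb R^d$ is governed by a kernel $\Phi_0(\xi,w,z)$, where $\xi$ is the flight length and $w,z\in B$ (see [MS]). The free path densities between collisions and from a generic point are
$$\overline\Phi_0(\xi)=\frac1{|B|}\iint\Phi_0\,dw\,dz,\qquad \Phi(\xi)=|B|\int_\xi^\infty\overline\Phi_0 .$$

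Implied constants depend only on $d$ unless stated otherwise. Except in statements about short flights, $\xi$ is sufficiently large.

Put $\tau_z=1-|z|$, $\tau_w=1-|w|$ and $t=\max(\tau_z,\tau_w)$. Let $\varphi$ be the angle between $z$ and $w$, and $\psi=\pi-\varphi$. Define
$$\beta=\frac{d-3}{d-1},\qquad \rho_0=\varphi+\xi^{-1/d},\qquad \rho_1=\psi+\xi^{-1/(d-2)},$$
$$(U,t_*)=\begin{cases}\big((\xi\rho_0^d)^{-\beta},\ (\xi\rho_0)^{-2/n}\big),&\varphi\le\pi/2,\\ \big((\xi\rho_1^{d-2})^{-\beta},\ (\rho_1/\xi)^{2/n}\big),&\varphi>\pi/2.\end{cases}$$
Note that $U\le1$.

### Previous results

Strömbergsson [S, Theorem 1.8, Proposition 1.9] proved
$$\Phi_0\ll\xi^{-2}\rho_0^{-2}U,\qquad \Phi_0=0\ \text{ unless }\ t\ll t_*. \tag{1.1}$$
He showed that the support bound is sharp, and that the size bound is sharp when $U\asymp1$, which includes $d=3$. Both [S] and [MS] expect the size bound not to be sharp for $d\ge4$, and leave the true order open.

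Marklof and Strömbergsson [MS, Theorem 1.7] proved, for $\varphi<\pi/2$,
$$\Phi_0=\xi^{-2+2/d}F_0(\xi^{2/d}\tau_z,\xi^{2/d}\tau_w,\xi^{1/d}\varphi)+O(E). \tag{1.2}$$
Here $E=\xi^{-2}U$ for $d\ge4$, and $E=\xi^{-2}\log(2+\min(\xi,\varphi^{-1}))$ for $d=3$. The function $F_0$ is recalled in §7.

Sharpening the bounds of [BGW, GW], they also obtained [MS, Theorems 1.13, 1.14]
$$\overline\Phi_0=A_d\xi^{-3}\big(1+O(\xi^{-2/d})\big),\quad \Phi=\tfrac12|B|A_d\xi^{-2}\big(1+O(\xi^{-2/d})\big),\quad A_d=\frac{2^{2-d}}{d(d+1)\zeta(d)},$$
with an extra factor $\log\xi$ in the first error when $d=3$. For short flights they proved $1-2^n|B|\xi\le\zeta(d)\Phi_0\le1$, and found the linear term when $d=3$ [MS, Theorems 1.1, 1.4].

I know of no later improvement of these estimates. The tail asymptotics of [NSV] concern scatterers of fixed size.

### New results

**Theorem 1 (exact order).** For all $w,z\in B$,
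$$\Phi_0(\xi,w,z)\ll\xi^{-2}\rho_0^{-2}U^2 .$$
There is $c=c(d)>0$ such that the reverse bound holds whenever $t\le ct_*$.

At a fixed angle in $(0,\pi)$ the true order is therefore $\xi^{-4+4/(d-1)}$, whereas (1.1) gives $\xi^{-3+2/(d-1)}$.

**Theorem 2 (asymptotics of the kernel).**

(a) Formula (1.2) holds with $E=\xi^{-2}U^2\mathcal L$, where $\mathcal L=1$ for $d\ge4$, and $\mathcal L=\log(2+\min(t_*/t,1/\rho_0))$ for $d=3$.

(b) Fix $t_1,t_2>0$ and $\alpha\ge0$. If $\tau_z=t_1\xi^{-2/d}$, $\tau_w=t_2\xi^{-2/d}$ and $\varphi=\alpha\xi^{-1/d}$, then
$$\Phi_0=\xi^{-2+2/d}F_0(t_1,t_2,\alpha)+\xi^{-2}F_1(t_1,t_2,\alpha)+o(\xi^{-2}),$$
with $F_1$ given by (7.4). The function $F_1$ is positive on a set of positive measure, so the $O$ in (a) cannot be replaced by $o$.

By Theorems 1 and 2, the relative error in (1.2) is $O(\rho_0^2\mathcal L)$ throughout the region $t\le ct_*$, $\rho_0$ small. Also $F_0\ll(1+\alpha)^{-2d+2+4/(d-1)}$, and this exponent is sharp.

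For the next result, let $Y$ be the least value of $r$ among the points of a Haar-random affine lattice of covolume one in $\{(r,x)\in\mathbb R\times\mathbb R^{d-2}:r>|x|^2\}$. With $\mathrm B$ the beta function, put
$$\kappa_d=\mathbb EY\in(0,\infty),\qquad \gamma_d=n\,2^{2/d-1}\kappa_d\,\frac{\mathrm B(3+2/d,n)}{\mathrm B(3,n)}.$$

**Theorem 3 (free path lengths).** Let $\omega=\xi^{-1}$ for $d=3$, $\omega=\xi^{-1}\log\xi$ for $d=4$, and $\omega=\xi^{-4/d}$ for $d\ge5$. Then
$$\overline\Phi_0(\xi)=A_d\xi^{-3}\big(1+\gamma_d\xi^{-2/d}+O(\omega)\big),$$
$$\Phi(\xi)=\tfrac12|B|A_d\xi^{-2}\big(1+\tfrac d{d+1}\gamma_d\xi^{-2/d}+O(\omega)\big).$$
Moreover
$$\kappa_3=\frac{27\sqrt3}{32}\,\frac{\Gamma(1/3)^3}{\pi^3},\qquad \gamma_3=\frac{54}{77}\,2^{2/3}\kappa_3\approx1.009 .$$

**Theorem 4 (short flights).** For $d\ge4$, uniformly in $w,z$ and with a nonnegative remainder,
$$\zeta(d)\Phi_0(\xi,w,z)=1-\frac{|(B+z)\cup(B+w)|}{2\zeta(d-1)}\,\xi+O(\xi^2).$$

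Passing to a sublattice by Siegel's formula is the method of [S]. The layer decomposition, the paraboloid approximation, the use of Minkowski's theorem and the identity (8.1) are adapted from [MS]. The main new estimates are Lemmas 3.1 and 5.1, which use the constraints at both ends of the flight simultaneously.

## 2. Tools

Write $v=1/\xi$ and $y=z+w$. Random lattices are Haar distributed, and deterministic in dimension one.

Let $p(S;v)$ be the probability that a random lattice of covolume $v$, in the ambient space of $S$, has no nonzero point in $S$. For invertible linear $T$ we have $p(TS;|\det T|v)=p(S;v)$. If $S$ is star-shaped about $0$, then $p(S;v)$ increases with $v$, and Siegel's theorem [Si] gives
$$1-p(S;v)\le|S|/v. \tag{2.1}$$

**The model.** Let $L\subset\mathbb R^n$ be a random lattice of covolume $v$, and $\chi:L\to\mathbb R/\mathbb Z$ a uniformly random homomorphism. Put
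$$\Lambda=\{(s,x):x\in L,\ s\equiv\chi(x)\},\qquad K=\{(s,x):0<s<1,\ |x+sy-z|<1\}.$$
The formula for the kernel in [MS, §2.2] reads
$$\zeta(d)\Phi_0=\mathbb P(\mathcal E),\qquad \mathcal E=\{\Lambda\cap K=\emptyset\}.$$
Almost surely $\chi(x)\ne0$ for all $x\neq0$. The reflection $(s,x)\mapsto(1-s,-x)$ preserves $\Lambda$ and interchanges the roles of $z$ and $w$. The last inequality defining $K$ is equivalent to
$$|x|^2-2x\cdot(z-sy)<(1-s)(1-|z|^2)+s(1-|w|^2)+s(1-s)|y|^2. \tag{2.2}$$

We use the same construction of $\Lambda$ in other dimensions, together with the following facts.

**(S1)** For fixed $k\ge1$ and given $L$, the $\eta$ with $(k,\eta)\in\Lambda^*$ form a uniform coset of $L^*$. They thus have intensity $v\,d\eta$. For such $\eta$ and all $x\in L$, we have $(-\eta\cdot x,kx)\in\Lambda$.

**(S2)** In dimension $m\ge2$, Siegel's unfolding gives
$$\mathbb E\sum_{\ell\in L^*\text{ primitive}}f(\ell,L\cap\ell^\perp)=\frac v{\zeta(m)}\int\mathbb Ef(\ell,L_\ell)\,d\ell,$$
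where $L_\ell\subset\ell^\perp$ is random of covolume $v|\ell|$. We also write $L_\ell$ for $L\cap\ell^\perp$. The restriction of $\chi$ to it is uniform and defines a lattice $\Lambda_\ell$. The projection of $L^*$ to $\ell^\perp$ is $L_\ell^*$.

**(T)** (Khinchin's transference.) If a point $q$ has distance at least $r$ from a lattice, there is a primitive dual vector $u$ with $|u|\ll1/r$ and $u\cdot q\notin\mathbb Z$. Indeed, a reduced basis satisfies $|b_i||b_i^*|\ll1$, and $r\le\sum_i|b_i|\operatorname{dist}(q\cdot b_i^*,\mathbb Z)$.

**(C)** [S, Corollary 1.4.] If $S\subset\mathbb R^j$ is a cone, possibly oblique, over a $(j-1)$-ball whose closure contains $0$, then $p(S;v)\ll(1+|S|/v)^{-2+2/j}$. For $j=1$ this is trivial.

**Lemma 2.1.** Let $z,y,\eta\in\mathbb R^j$, with $|z|,|y|\ll\lambda$ and $0<|\eta|\ll1/\lambda$. Put $r=\operatorname{dist}(z,\mathbb R\eta)$. Suppose a convex set $S$ contains every $x$ satisfying
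$$s:=-\eta\cdot x\in(0,1),\qquad |x|^2<2x\cdot(z-sy).$$
Then $p(S;v)\ll(1+r^{j+1}/(\lambda v))^{-2+2/j}$.

*Proof.* Let $z''$ be the projection of $z$ to $\eta^\perp$. The closure of $S$ contains the ball $\{x\perp\eta:|x-z''|\le r\}$.

Take $x=z''-u\eta/|\eta|$ with $u=cr^2/\lambda$. Then $s=O(c)$ and $|x|^2-2x\cdot(z-sy)=-r^2+O(u\lambda)$. So $x\in S$ for small $c$. Apply (C) to the cone with this base and apex. ∎

For a plane $\Pi$ through $0$, put $D=D(\Pi)=\max(\operatorname{dist}(z,\Pi),\operatorname{dist}(w,\Pi))$.

**Lemma 2.2.** Let $z,w\in\mathbb R^m$, $m\ge2$, $|w|\le|z|$ and $\Delta=|z\wedge w|$. For a uniformly random plane $\Pi$ and $\delta>0$,
$$\mathbb E\big(1+(D/\delta)^m\big)^{-2+2/(m-1)}\asymp\mathbb P(D\le\delta)\asymp\Big[\min\Big(1,\frac\delta{|z|}\Big)\min\Big(1,\frac{\delta|z|}\Delta\Big)\Big]^{m-2}.$$

*Proof.* The case $m=2$ is trivial. Write $z=|z|f_1$ and $w=az+(\Delta/|z|)f_2$, with $f_1,f_2$ orthonormal and $|a|\le1$. Then
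$$D\asymp\max\big(|z|\operatorname{dist}(f_1,\Pi),\ (\Delta/|z|)\operatorname{dist}(f_2,\Pi)\big).$$
Fix $\Pi$ and randomize $(f_1,f_2)$ instead. For $x_1\le1/2$, the event $\operatorname{dist}(f_1,\Pi)\le x_1$ has probability $\asymp x_1^{m-2}$. Given such an $f_1$, the distance from $f_2$ to $\Pi$ is comparable to its distance to the line $\Pi\cap f_1^\perp$. It is therefore at most $x_2\le1$ with probability $\asymp x_2^{m-2}$.

This proves the second relation. The first follows by dyadic summation, because $2m(m-2)/(m-1)>2(m-2)$. ∎

We will combine this with one observation. If $(e,f)$ is a uniform orthonormal pair, its span $\Pi$ is uniform, and given $\Pi$ the vector $e$ is uniform on a circle. Restricting $e$ to a ball of radius $\rho$ therefore gains a further factor $O(\rho)$.

## 3. Two short dual vectors

For $z,w\in\mathbb R^m$, $y=z+w$ and positive $\lambda\ge|y|$, put
$$K_\lambda(z,w)=\{(s,x):0<s<1,\ |x|^2-2x\cdot(z-sy)<\lambda^2s(1-s)\}.$$
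This set is convex, since $|x|^2+2s\,x\cdot y+\lambda^2s^2$ is positive semidefinite. The reflection maps it to $K_\lambda(w,z)$. By (2.2), $K_{|y|}(z,w)\subset K$.

**Lemma 3.1.** Let $m\ge2$, $A\geq1$, $R=\lambda+\max(|z|,|w|)$ and $\Delta=|z\wedge w|$. Assume $Q:=v/(R\lambda^{m-1})\le A$. The probability that $\Lambda$ misses $K_\lambda(z,w)$ and $L^*$ has a nonzero vector of length at most $A/R$ is
$$\ll_{A,m}(v/R^m)^2\,Q^{2(m-2)/m}(R\lambda/\Delta)^{m-2}.$$

*Proof.* Scale so that $R=1$; then $\Delta=|z\wedge y|\le\lambda$. By (S2), the probability is
$$\ll v\int_{|\ell|\le A}\mathbb P\big(\Lambda_\ell\cap K_\lambda(z',w')=\emptyset\big)\,d\ell,$$
where primes denote projection to $\ell^\perp$. Put $R'=\lambda+\max(|z'|,|w'|)$ and $e=\ell/|\ell|$. The condition $R'\le\rho$ confines $e$ to two balls of radius $O(\rho)$.

*The range $R'\le10\lambda$.* Here $K_\lambda(z',w')$ contains $\{|s-\frac12|<\frac14,\ |x|<c\lambda\}$. Rescale $x$ and apply (T) at $(\frac12,0)$. We obtain $(k,\eta)\in\Lambda_\ell^*$ with $1\le k\ll1$ and $|\eta|\ll1/\lambda$. By (S1) and the reflection, $kL_\ell$ misses
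$$\{x\in\ell^\perp:(-\eta\cdot x/k,x)\in K_\lambda(z',w')\cup K_\lambda(w',z')\}.$$
Apply Lemma 2.1 to each of the two parts and keep the better bound. For given $\ell,k,\eta$, the probability of missing this set is
$$\ll\big(1+D^m/(\lambda v)\big)^{-2+2/(m-1)},\qquad D=D(\operatorname{span}(\ell,\eta)).$$
Integrate using (S1) and Lemma 2.2, with $\delta=(\lambda v)^{1/m}=\lambda Q^{1/m}$. This range contributes
$$\ll v\cdot v\lambda^{1-m}\cdot\lambda\,\mathbb P(D\le\delta)\ll v^2\lambda^{2-m}(\delta^2/\Delta)^{m-2}, \tag{3.1}$$
which is the asserted bound.

*The range $R'>10\lambda$.* Every $x\in\ell^\perp$ with $|x-z'|<R'/2$ satisfies $|x|^2<2x\cdot z'$ and $|x|^2<-2x\cdot w'$. Hence $(0,1)\times\{x\}\subset K_\lambda(z',w')$. On our event, $L_\ell$ therefore almost surely misses this ball.

If $m=2$, this forces $R'\ll v$, and the contribution is $O(v^2)$.

If $m\ge3$, (T) gives a nonzero vector of length $O(1/R')$ in $L_\ell^*$. We use induction on $m$, with new parameters $Q'\ll Q$ and $\Delta'=\Delta\operatorname{dist}(e,\operatorname{span}(z,w))$. Since
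$$\int_{R'\le\rho}\operatorname{dist}(e,\operatorname{span}(z,w))^{3-m}\,de\ll\rho^2,$$
the range $R'\asymp\rho$ contributes
$$\ll v\,(v/\rho^{m-1})^2\,Q^{2(m-3)/(m-1)}(\rho\lambda/\Delta)^{m-3}\rho^2 .$$
The sum over dyadic $\rho\ge\lambda$ is $\ll v^2Q^{1+2(m-3)/(m-1)}(\lambda/\Delta)^{m-3}$. This suffices, because $\lambda\ge\Delta$, $Q\le A$, and $1+2(m-3)/(m-1)\ge2(m-2)/m$. ∎

**Upper bound in Theorem 1 for $\varphi>\pi/2$.** If $\psi^{n-1}\le v$, then $U\asymp1$ and (1.1) suffices.

Otherwise we may assume $t\ll t_*\ll\psi^2$, so that $|y|\asymp\Delta\asymp\psi$. On $\mathcal E$, almost surely $L\setminus\{0\}$ misses $(B+z)\cap(B-w)$. This set contains a ball of radius $1-|y|/2\gg1$. By (T), $L^*$ has a nonzero vector of length $O(1)$. Lemma 3.1 with $\lambda=|y|$ gives
$$\Phi_0\ll v^2(v/\psi^{n-1})^{2\beta}\asymp v^2U^2.\qquad∎$$

## 4. Reduction to spherical caps

For a unit vector $\theta$, put $h_z=1-\theta\cdot z$, $h_w=1-\theta\cdot w$ and $h=\max(h_z,h_w)$. Define
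$$C_\theta=\{X\in(B+z)\cup(B+w):\theta\cdot X<0\},\qquad p_\theta(v)=p(C_\theta;v),\qquad\Theta=\{\theta:h<\tfrac1{10}\}.$$
Thus $C_\theta$ is a union of two caps, of heights $h_z$ and $h_w$. Note that $\Theta=\emptyset$ if $\varphi\ge1$. Set
$$M=v\int_0^1(1-a)^{n-1}\int_\Theta(\theta\cdot y)^{-n}p_\theta(av)\,d\theta\,da .$$

**Proposition 4.1.** For $\varphi\le\pi/2$,
$$\zeta(d)\Phi_0=M+O\Big(v\int_\Theta p_\theta(hv)\,d\theta+Z\Big).$$
Here $Z\ll v^2\min(1,v^{2\beta}\varphi^{2-n})\ll v^2U^2$, and $Z=0$ unless $t\ll v^{2/n}$.

*Proof.* If $t>1/2$ then $\Phi_0=M=0$. So assume $t\le1/2$, which gives $|y|^2\ge1/2$. Let
$$\Omega=\{b\theta:\theta\in\Theta,\ 0<b<3/5\}.$$
For any $\eta=b\theta$ put $a=1-\eta\cdot y$. The functional $u(s,x)=s+\eta\cdot x$ satisfies
$$\inf_Ku=\min(a,0)-bh_z,\qquad \sup_Ku=1-\min(a,0)+bh_w. \tag{4.1}$$
Suppose $(1,\eta)\in\Lambda^*$. The map $T_\eta x=x-(\eta\cdot x)y$ has determinant $a$. The layers $u=0$ and $u=1$ of $\Lambda$ both miss $K$ exactly when $T_\eta L$ misses
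$$S_\eta=\{X\in(B+z)\cup(B+w):0<-\eta\cdot X/a<1\}.$$
If $a\ge bh$, then $S_\eta=C_\theta$.

Let $N$ count the $\eta\in\Omega$ with $(1,\eta)\in\Lambda^*$ for which these two layers miss $K$. For $\eta\in\Omega$, (4.1) gives $-1<u<2$ on $K$. So $N\ge1$ implies $\mathcal E$. Let $\mathcal R$ be the event that $L^*$ has a nonzero vector of length at most $A$, where $A$ is a large constant.

*Step 1: outside $\mathcal R$, $N=1_{\mathcal E}$ almost surely.* Two counted vectors differ by an element of $L^*$, so $N\le1$.

Assume $\mathcal E$. By (2.2), the segment $[\frac13,\frac23]\times\{0\}$ lies in $K$ at distance $\gg1$ from the boundary. By (T) there is a primitive $u=(k,\eta)\in\Lambda^*$ with $k\ge1$ and $|u|\ll1$, independently of $A$.

Outside $\mathcal R$, the covering radius of $L$ is $O(1/A)$. By (S1), every point of every hyperplane $u=j\in\mathbb Z$ is then within $O(1/A)$ of $\Lambda$. Hence $u$ takes no integer value on the convex set $K^-$ of points of $K$ at distance more than $C/A$ from the boundary.

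For large $A$, the set $K^-$ contains the segment above. This forces $k=1$ and $0<u<1$ on $K^-$. Every point of $K$ is within $O(1/A)$ of $K^-$, so (4.1) gives $a\ge-O(1/A)$ and $bh=O(1/A)$.

If $b\ge1/4$, then $h=O(1/A)$ and $b=(1-a)/(2-h_z-h_w)<3/5$. If $b<1/4$, then $a>1/2>bh$. In that case $T_\eta L$, of covering radius $O(1/A)$, misses $C_\theta$, and again $h=O(1/A)$. In both cases $\eta\in\Omega$, so $N=1$.

*Step 2: the event $\mathcal R$.* Put $Z=\mathbb E[(1_{\mathcal E}+N)1_{\mathcal R}]$. With $\lambda=|y|\asymp1$, only the first range occurs in the proof of Lemma 3.1. So (3.1) gives $\mathbb P(\mathcal E\cap\mathcal R)\ll v^2\mathbb P(D\le v^{1/n})$.

For $\mathbb E[N1_{\mathcal R}]$, apply (S1), then (S2), and project $\eta$ to $\ell^\perp$. This leads to the same integral, with $k=1$. Lemma 2.2 now gives the bound for $Z$.

On $\mathcal E\cap\mathcal R$, take $(k,\eta)$ from (T) as in Step 1, and a primitive $\ell\in L^*$ with $|\ell|\le A$. For $x\in\ell^\perp$ put $s=-\eta\cdot x$ and $X=kx+sy$. The conditions
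$$|s|<1,\qquad |X|<\tfrac12\sqrt{\tau_z},\qquad |z\cdot X|<\tfrac14\tau_z$$
define a symmetric convex set of volume $\gg\tau_z^{n/2}$, and they imply $|X-z|<1$. A nonzero $x\in L_\ell$ in this set would almost surely put one of $\pm(s,kx)$ in $\Lambda\cap K$. By Minkowski's theorem, $\tau_z^{n/2}\ll v$, and likewise for $w$. So $Z=0$ unless $t\ll v^{2/n}$.

*Step 3: the mean of $N$.* By (S1), $\mathbb EN=v\int_\Omega p(S_\eta;|a|v)\,d\eta$. In polar coordinates, $M=v\int_{\Omega\cap\{a>0\}}p_\theta(av)\,d\eta$. The integrands agree when $a\ge bh$.

For $a<bh$, consider the linear map that fixes $\theta^\perp$ and multiplies $\theta$ by $a/(bh)$. It sends $C_\theta$ into $S_\eta$. For $a>0$ this is because it compresses each cap towards its base. For $a<0$ it follows from $|a|/b<1/3<\min(\theta\cdot z,\theta\cdot w)$. Thus both integrands are at most $p_\theta(bhv)\le p_\theta(hv)$ in this range. ∎

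## 5. The cap estimate

Let $\varphi\le\pi/2$. For $\rho\le1$, let $I(\rho,v)$ be the integral of $p_\theta(v)$ over the shell $\{\theta\in\Theta:\rho^2/4<h\le\rho^2\}$. On this shell $|z-\theta|^2,|w-\theta|^2\le2\rho^2$. So the shell has measure $O(\rho^{n-1})$, and is empty unless $\rho\gg\varphi+\sqrt t$.

**Lemma 5.1.** For every $v>0$, with $\delta=(v/\rho)^{1/n}$,
$$I(\rho,v)\ll J(\rho,v):=v\rho^{-n}\delta^{n-2}\min(1,\delta/\varphi)^{n-2}.$$
Moreover, for $\theta\in\Theta$,
$$p_\theta(v)=0\quad\text{unless}\quad h_z^{1/2}\tau_z^{n/2}\ll v\ \text{ and }\ h_w^{1/2}\tau_w^{n/2}\ll v. \tag{5.1}$$

*Proof.* On the shell, $C_\theta$ contains an ellipsoid with semiaxis $\asymp\rho^2$ along $\theta$ and other semiaxes $\asymp\rho$. If $L$ misses it, (T) gives a primitive $\ell\in L^*$ with
$$|\ell\cdot\theta|\ll\rho^{-2},\qquad|\ell\wedge\theta|\ll\rho^{-1}.$$
This region has volume $O(\rho^{-n-1})$.

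Let $z',\theta'$ be the projections of $z,\theta$ to $\ell^\perp$. Then $|z'||\ell|=|\ell\wedge z|\ll1/\rho$. Apply Lemma 2.1 in $\ell^\perp$ with $y=0$, $\lambda=|z'|$ and $\eta$ along $\theta'$, and do the same for $w$. This gives
$$p(C_\theta\cap\ell^\perp;v|\ell|)\ll\big(1+(D/\delta)^n\big)^{-2+2/(n-1)},\qquad D=D(\operatorname{span}(\theta,\ell)).$$
By (S2) and Lemma 2.2,
$$I(\rho,v)\ll v\rho^{-n-1}\cdot\rho\,\mathbb P(D\le\delta)\ll J(\rho,v).$$

For (5.1), note that the base of the cap of $B+z$ contains $\{x\perp\theta:|x|<\frac12\sqrt{\tau_z},\ |x\cdot z|<\frac14\tau_z\}$. This set has volume $\gg\tau_z^{n/2}h_z^{-1/2}$. Take the cone over it with apex at the top of the cap. The cone and its negative form a symmetric convex body of volume $\gg\tau_z^{n/2}h_z^{1/2}$. Almost surely $L\cap\theta^\perp=\{0\}$, so Minkowski's theorem applies. ∎

**Corollary 5.2.** For $v=1/\xi$ and fixed $C$,
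$$\int_\Theta p_\theta(Cv)\,d\theta\ll v\rho_0^{-2}U^2,\qquad \int_\Theta\big(h\,p_\theta(Cv)+p_\theta(hv)\big)\,d\theta\ll vU^2\mathcal L .$$

*Proof.* Put $\delta_0=(v/\rho_0)^{1/n}$. Then $U=(\delta_0/\rho_0)^{n-2}$ and $\min(1,\delta_0/\varphi)\ll\delta_0/\rho_0$. Hence
$$J(\rho,Cv)\ll v\rho^{-2}U^2(\rho_0/\rho)^{n-2}\qquad(\rho\gg\rho_0). \tag{5.2}$$
Also $J(\rho,\rho^2v)\le\rho^2J(\rho,v)$. We sum over dyadic shells.

If $\varphi\ge v^{1/d}$, every nonempty shell has $\rho\gg\rho_0$. If $\varphi<v^{1/d}$, then $U\asymp1$, and the shells with $\rho<\rho_0$ have total measure $O(v\rho_0^{-2})$. In that case we also use, for $n\ge3$,
$$\sum_\rho I(\rho,\rho^2v)\ll\sum_\rho\min\big(\rho^{n-1},\,v(v/\rho^{n-1})^\beta\big)\ll v.$$
This proves everything except the second estimate for $n=2$.

For $n=2$, a shell contributes $O(\min(\rho^3,v))$ and $O(\min(\rho,v))$ to the two terms. Since $|h_z-h_w|\ll t+\varphi\rho$, we have $h_z\asymp h_w\asymp\rho^2$ on all but $O(1)$ nonempty shells. On these shells, (5.1) shows that the first contribution vanishes unless $\rho t\ll v$, and the second unless $t\ll\rho v$.

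The first sum is therefore $\ll v\log(2+\min(1,v/t)/\rho_0)=v\mathcal L$. The second is $O(v)$ unless $t\ll v$. In that case it is $\ll v\log(2+1/(\varphi+v))\ll v\mathcal L$. ∎

Proposition 4.1 now gives, for $\varphi\le\pi/2$,
$$\zeta(d)\Phi_0=M+O(v^2U^2\mathcal L),\qquad M\ll v^2\rho_0^{-2}U^2. \tag{5.3}$$
Since $\mathcal L\ll\rho_0^{-2}$, the upper bound in Theorem 1 is proved.

## 6. The lower bound

We use the following elementary fact. Let $\Pi$ be a plane with $D,\sqrt t\le\delta$. Then the pairs $(x'',r)\in\Pi^\perp\times(0,\infty)$ satisfying
$$|x''|^2+r\lambda\le2t+2D|x''| \tag{6.1}$$
have $|x''|\le3\delta$ and $r\le3\delta^2/\lambda$. So they lie in a star-shaped set of volume $O(\delta^n/\lambda)$. Note also that the right side of (2.2) is at most $2t+s|y|^2$.

In each case below, the assumption on $t$ follows from $t\le ct_*$ with $c$ small.

**Case 1: $\psi\le\rho:=(c_0v)^{1/(n-1)}$, with $c_0$ small.** Assume $t\le\rho^2$. Consider primitive $\ell\in L^*$ with $\frac14<|\ell|<\frac12$, making an angle at most $\rho$ with $z$.

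On $K$ we have $|\ell\cdot x|<1$, so only $\Lambda_\ell$ can meet $K$. By (2.2), points of $K$ with $x\perp\ell$ have $|x|\ll\rho$. By (2.1), with probability at least $1/2$, the lattice $L_\ell$ has no such nonzero point and $L_\ell^*$ has no nonzero vector of length at most $1$.

When this happens, $\mathcal E$ holds and $\ell$ is unique up to sign. By (S2), $\Phi_0\gg v\rho^{n-1}\gg v^2$, as required.

**Case 2: $\varphi<\varphi_0$, with $\varphi_0$ small.** Put $\rho=\rho_0$ and $\delta=c_2(v/\rho)^{1/n}\le c_2\rho$, and assume $t\le\delta^2$. Consider orthonormal pairs $(\theta,f)$ with $|\theta-z|\le\rho$ whose span $\Pi$ has $D\le\delta$. They have measure $\gg\rho(\delta^2/\rho)^{n-2}$, and satisfy $|\theta-w|\le3\rho$ and $h\ll\rho^2$.

Call $\ell=\lambda_1\theta+\lambda_2f$ admissible if
$$c_1\le\lambda_1\rho^2\le2c_1,\qquad10\rho\le\lambda_2/\lambda_1\le20\rho .$$
For small $c_1$ we have $|\ell\cdot X|<1$ on $C_\theta$, so only $L_\ell$ can meet $C_\theta$.

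The unit vector $\theta'=(\lambda_2\theta-\lambda_1f)/|\ell|\in\ell^\perp$ has $\theta'\cdot\theta\ge5\rho$. Hence $\theta'\cdot z,\theta'\cdot w\ge2\rho$. The points $x''-r\theta'$ of $C_\theta\cap\ell^\perp$ therefore satisfy (6.1) with $\lambda=\rho$.

Let $L$ have covolume $v/2$. By (2.1), $L_\ell$ meets $C_\theta$ with probability $O(c_2^n/c_1)$. A second admissible primitive vector for the same $\theta$ would project to a nonzero vector of $L_\ell^*$ of length $O(c_1/\rho)$. Such a vector exists with probability $O(c_1^nv\rho^{-n-1})=O(c_1^n)$.

Choose $c_1$ small and then $c_2$ small. By (S2),
$$M\gg v\int_\Theta p_\theta(v/2)\,d\theta\gg v^2\rho^{-n-1}\cdot\rho(\delta^2/\rho)^{n-2}\gg v^2\rho_0^{-2}U^2 .$$
For small $\varphi_0$ and large $\xi$, this dominates the error in (5.3).

**Case 3: $\varphi\ge\varphi_0$ and $\psi^{n-1}>c_0v$.** With new constants $c_1,c_2$, put $\delta=c_2(v\psi)^{1/n}$ and assume $t\le\delta^2$. For small $c_2$, the ratio $\delta/\psi$ is small and $|y|\asymp\psi$.

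Suppose $D(\Pi)\le\delta$. Let subscripts denote projection to $\Pi$, and put $\theta_0=y_\Pi/|y_\Pi|$. Then
$$\theta_0\cdot z=\frac{|y_\Pi|^2+|z_\Pi|^2-|w_\Pi|^2}{2|y_\Pi|}=\frac{|y|}2+O(\delta),$$
and likewise for $w$. So an arc of length $\gg\psi$ of unit vectors $\theta\in\Pi$ satisfies $\theta\cdot z,\theta\cdot w\in[|y|/4,|y|]$.

For these $\Pi$ and $\theta$, consider $\ell\in\Pi\cap\theta^\perp$ with $\frac14<|\ell|<\frac12$, and $\eta=b\theta$ with $0<b<c_1/|y|$. We count such pairs with $\ell\in L^*$ primitive and $(1,\eta)\in\Lambda_\ell^*$.

As in Case 1, only $\Lambda_\ell$ can meet $K$. By (2.2), $|x|\ll|y|$ on this section. So for small $c_1$, only the layers $s+\eta\cdot x=0,1$ can meet $K$. A point of $K$ in layer $0$ has $x=x''-r\theta$ and $s=br$, and (2.2) gives
$$|x''|^2-2D|x''|+\tfrac12r|y|+(1-2c_1)r^2<2t+c_1r|y|.$$
For $c_1\le1/4$ this implies (6.1) with $\lambda=|y|/4$. The reflection treats layer $1$. Hence $\mathcal E$ fails with conditional probability $O(c_2^n)$.

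Require also that $L_\ell^*$ have no nonzero vector of length at most $1+2c_1/|y|$. This fails with probability $O(v+c_1^{n-1}/c_0)$. When it holds, at most two pairs are counted. By (S1), (S2) and Lemma 2.2,
$$\Phi_0\gg v^2\psi^{1-n}\cdot\psi(\delta^2/\psi)^{n-2}\gg v^2(v/\psi^{n-1})^{2\beta}\asymp v^2\rho_0^{-2}U^2.$$
This completes the proof of Theorem 1. ∎

## 7. Asymptotics of the kernel

Take $z=|z|e_1$ and $w=|w|(e_1\cos\varphi+e_2\sin\varphi)$. For $\sigma\in e_1^\perp$, let $\widetilde C_\sigma$ be the set of $(r,x)\in(0,\infty)\times e_1^\perp$ satisfying at least one of
$$|x|^2+2r+2\sigma\cdot x<2\tau_z,\qquad |x|^2+2r+2(\sigma-\varphi e_2)\cdot x<2\tau_w. \tag{7.1}$$
Put $\tilde p_\sigma(v)=p(\widetilde C_\sigma;v)$. The main term of (1.2) is $\widetilde M/\zeta(d)$, where
$$\widetilde M=2^{-n}v\int_0^1(1-a)^{n-1}\int_{e_1^\perp}\tilde p_\sigma(av)\,d\sigma\,da .$$
This is the definition in [MS, §5.4], where the paraboloid $X_1>|X'|^2-1$ and a translate are cut by a half-space $\mathbf h\cdot X<0$. To pass to our form, reverse $e_2$ and substitute
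$$x=\sqrt{2\tau_z}\,X',\quad\sigma=\sqrt{\tau_z/2}\;\mathbf h'/h_1,\quad r=-\tau_zX_1-\sigma\cdot x,\quad a=1-h_1.$$

**Proof of Theorem 2(a).** Put $g=t+\varphi^2+|\sigma|^2$. For $\varphi<1$, let $\nu=\tan\varphi/\varphi$, and let $\theta$ be the unit vector along $e_1+\nu\sigma$. For $\theta\in\Theta$ we have $h\asymp g$ and
$$(\theta\cdot y)^{-n}d\theta=W\,d\sigma,\qquad W=\nu^{n-1}\big(y\cdot(e_1+\nu\sigma)\big)^{-n}=2^{-n}e^{O(g)}.$$
For all other $\sigma$, and whenever $\varphi\ge1$, we have $g\gg1$.

Use the volume-preserving coordinates $X=x-(\nu\sigma\cdot x+r)e_1$. Then $C_\theta$ consists of the points with $r>0$ satisfying at least one of
$$\begin{aligned}|x|^2+(\nu\sigma\cdot x+r)^2+2|z|(\nu\sigma\cdot x+r)&<1-|z|^2,\\ |x|^2+(\nu\sigma\cdot x+r)^2+2|w|\cos\varphi\,\big(\nu(\sigma-\varphi e_2)\cdot x+r\big)&<1-|w|^2.\end{aligned} \tag{7.2}$$
Both $C_\theta$ and $\widetilde C_\sigma$ lie in a region $r=O(g)$. There $(\nu\sigma\cdot x+r)^2\ll g(|x|^2+r)$.

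Divide the two inequalities by $\nu|z|$ and $\nu|w|\cos\varphi$ respectively. They become (7.1), with $|x|^2+2r$ and the right sides multiplied by factors $e^{O(g)}$. So $C_\theta$ lies between the images of $\widetilde C_\sigma$ under $(r,x)\mapsto(\mu^2r,\mu x)$, with $\mu=e^{\pm Cg}$. Therefore
$$\tilde p_\sigma(e^{-C'g}v)\le p_\theta(v)\le\tilde p_\sigma(e^{C'g}v)\qquad(\theta\in\Theta,\ v>0). \tag{7.3}$$

For increasing $f\ge0$ and $\mu\asymp1$, the substitution $a\mapsto a/\mu$ shows that
$$\int_0^1(1-a)^{n-1}\big(f(\mu av)-f(av)\big)\,da=O\big(|\mu-1|f(Cv)\big).$$
It follows that
$$M-\widetilde M\ll v\int_\Theta h\,p_\theta(Cv)\,d\theta+v\int_{g\gg1}\tilde p_\sigma(v)\,d\sigma .$$
Corollary 5.2 bounds the first term by $O(v^2U^2\mathcal L)$.

For the second term, we claim that $\int_{g\asymp\rho^2}\tilde p_\sigma(v)\,d\sigma\ll J(\rho,v)$ for every $\rho$. For small $\rho$ this follows from (7.3) and Lemma 5.1. It extends to all $\rho$ because both sides are multiplied by $\varepsilon^{n-1}$ under
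$$(\sigma,\varphi,\rho,\tau_z,\tau_w,v)\mapsto(\varepsilon\sigma,\varepsilon\varphi,\varepsilon\rho,\varepsilon^2\tau_z,\varepsilon^2\tau_w,\varepsilon^dv).$$
By (5.2) the second term is $O(v^2U^2)$. Now apply (5.3). ∎

**The expansion in Theorem 2(b).** Constants may now depend on $t_1,t_2,\alpha$. Put $\epsilon=v^{2/d}$. Since $\min(\tau_z,\tau_w)/v^{2/n}\to\infty$, both errors in Proposition 4.1 eventually vanish; for the first, use (5.1). Thus $\zeta(d)\Phi_0=M$.

Replace $(\sigma,x,r)$ by $(\epsilon^{1/2}\sigma,\epsilon^{1/2}x,\epsilon r)$, and divide (7.2) by $\epsilon$. Call the resulting set $S_\epsilon(\sigma)$. The covolume $av$ becomes $a$. The coefficients of the inequalities, and the weight $W=W_\epsilon(\sigma)$, are analytic in $\epsilon$. At $\epsilon=0$ we recover (7.1) with parameters $t_1,t_2,\alpha$. By (5.1) and (7.3), we may restrict $\sigma$ to a fixed ball, and the sets are then uniformly bounded.

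For a random lattice $L_0$ of covolume one, put
$$V_\epsilon=\inf\{a>0:a^{1/n}L_0\cap S_\epsilon(\sigma)=\emptyset\}.$$
Integration in $a$ gives
$$M=\frac{\xi^{-2+2/d}}n\int\mathbb E\big[W_\epsilon(1-V_\epsilon)_+^n\big]\,d\sigma .$$
The number $V_\epsilon^{1/n}>0$ is the maximum, over points $q\in L_0$ with $r>0$ and over the two inequalities, of the positive $\lambda$ for which $\lambda q$ gives equality. Each such root is simple, hence smooth in $\epsilon$, and is $O(1/|q|)$. For small $\epsilon$ only finitely many roots compete. So $V_\epsilon$ has a right derivative at $0$.

The left sides of (7.1) are convex and vanish at $0$, and the right sides are positive. An $O(\epsilon)$ perturbation therefore gives $(1-C\epsilon)S_0\subset S_\epsilon\subset(1+C\epsilon)S_0$. Hence $V_\epsilon/V_0=1+O(\epsilon)$ uniformly, and the difference quotients of the integrand are bounded. Dominated convergence proves the expansion, with
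$$F_1=\frac1{n\zeta(d)}\int\mathbb E\Big[\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0+}W_\epsilon(1-V_\epsilon)_+^n\Big]\,d\sigma. \tag{7.4}$$
The positivity statement is proved at the end of §8.

## 8. Free path lengths

Fix $\theta$. Given $L$, take two independent uniform translates of it. Let $H$ and $H'$ be the least values of $1-\theta\cdot q$ over their points $q\in B$, with value $\infty$ if there are none.

Almost surely, $L$ misses the cap of $B+z$ exactly when $z$ is the unique maximizer of $\theta\cdot q$ on $(z+L)\cap B$. Each coset meeting $B$ has exactly one such point (compare [MS, Lemma 7.2]). Hence, with the subscript indicating the covolume,
$$\iint f(h_z,h_w)\,p_\theta(v)\,dz\,dw=v^2\,\mathbb E_v[f(H,H');\,H,H'<\infty]. \tag{8.1}$$
In particular,
$$\iint M\,dz\,dw=n|B|v^3\int_0^1a^2(1-a)^{n-1}\,\mathbb E_{av}\big[(2-H-H')^{-n};\,H,H'<\tfrac1{10}\big]\,da. \tag{8.2}$$

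A random affine lattice of covolume $v$ misses a convex set $S$ with probability $O(v/|S|)$ [MS, Lemma 3.7]. So $\mathbb P(Y>u)\ll u^{-d/2}$, which shows $\kappa_d<\infty$. Also $\mathbb P_v(H>u)\ll vu^{-d/2}$ for $u\le1$. Note that
$$\int_0^1u\min(1,vu^{-d/2})\,du\asymp\omega. \tag{8.3}$$

The cap $\{|x|^2<2r-r^2,\ r<u\}$ lies between the paraboloid caps $\{|x|^2<(2-u)r,\ r<u\}$ and $\{|x|^2<2r,\ r<u\}$. Paraboloid caps of equal volume are equivalent under volume-preserving affine maps. With $e_v=2^{2/d-1}v^{2/d}$, this gives
$$\mathbb P(e_vY>u)\le\mathbb P_v(H>u)\le\mathbb P\big(e_vY>u(1-u/2)\big).$$
Integrating and using (8.3), we obtain
$$\mathbb E_v\min(H,\tfrac1{10})=e_v\kappa_d+O(\omega),\qquad \mathbb E_v\min(H,\tfrac1{10})^2\ll\omega .$$
By Taylor's theorem, the expectation in (8.2) is $2^{-n}(1+ne_{av}\kappa_d+O(\omega))$, uniformly for $0<a\le1$. Therefore
$$\frac1{\zeta(d)|B|}\iint M\,dz\,dw=A_dv^3\big(1+\gamma_dv^{2/d}+O(\omega)\big).$$

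It remains to bound three errors.

* The size and support bounds in Proposition 4.1 give $\iint Z\ll v^{4/n}v^{2+2\beta}=v^4$.
* By (8.1), the range $u/2<h\le u$ contributes $O(v^3u^2\min(1,vu^{-d/2}))$ to $v\iint\!\int_\Theta p_\theta(hv)$. By (8.3) the dyadic sum is $O(v^3\omega)$.
* By Theorem 1 and the support bound in (1.1),
$$\iint_{\varphi>\pi/2}\Phi_0\ll v^2\int_0^{\pi/2}U^2t_*^2\psi^{n-2}\,d\psi\ll v^{3+4/(n-1)}+v^4\int_{v^{1/(n-1)}}^{\pi/2}\psi^{4-n}\,d\psi\ll v^3\omega .$$

This proves the expansion of $\overline\Phi_0$ in Theorem 3. Integration gives that of $\Phi$.

**Positivity of $F_1$.** After integrating over rotations, $dz\,dw$ becomes
$$c\,\xi^{-1-2/d}\,\mathcal J\,\alpha^{n-2}\,dt_1\,dt_2\,d\alpha,\qquad \mathcal J=(|z||w|)^{n-1}(\sin\varphi/\varphi)^{n-2}.$$
Here $\mathcal J\le1$, and $\mathcal J\to1$ pointwise. Fatou's lemma gives $c\int F_0\,\alpha^{n-2}\le|B|A_d$. So the main term of (1.2) has integral at most $|B|A_d\xi^{-3}$.

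Suppose $F_1\le0$ almost everywhere. The positive part of the remainder in (1.2) is supported where $t\ll t_*$. Multiplied by $\xi^2$, it tends to zero almost everywhere and is $O(U^2\log(2+t_*/t))$.

In the scaled variables this majorant is independent of $\xi$. Its integral against $\alpha^{n-2}$ is $\ll\int_0^\infty(1+\alpha)^{-n}d\alpha<\infty$. Dominated convergence gives $\overline\Phi_0\le A_d\xi^{-3}+o(\xi^{-3-2/d})$, contradicting $\gamma_d>0$. Theorem 2 is proved. ∎

## 9. The constant $\kappa_3$

The maps $T_s(x,r)=(x-s,\ r-2sx+s^2)$ preserve the region $r>x^2$ and the law of a random affine planar lattice $\mathcal G$. Let $(X_s,Y_s)$ be the lowest point of $T_s\mathcal G$ in this region.

Outside a discrete set of $s$ we have $X_s'=-1$ and $Y_s'=-2X_s$. So $G_s=X_sY_s-\frac23X_s^3$ has derivative $-Y_s$. At an exceptional $s$, the lowest points lie on a horizontal row. Then $X_s$ jumps from the leftmost abscissa $x_-$ to the rightmost $x_+$, and $G_s$ jumps by
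$$j=Y_s(x_+-x_-)-\tfrac23(x_+^3-x_-^3).$$

We have $|j|\le3Y_s(x_+-x_-)$. The calculation below, with $9c^2$ in place of $c^2+4c-4$, therefore shows that $\mathbb E\sum_{0<s<1}|j|<\infty$. Now $G_0$ and $G_1$ have the same law and an integrable difference. Truncating both shows that the difference has mean zero. Hence
$$\kappa_3=\mathbb E\sum_{0<s<1}j.$$

Horizontal rows correspond to primitive lattice vectors $(q,2sq)$ with $q>0$. By Siegel's formula these have intensity $12\pi^{-2}q\,dq\,ds$. Given such a vector, the rows have vertical spacing $1/q$, so their heights have intensity $q\,dr$. Points in a row have spacing $q$, and the offsets of two consecutive rows are independent and uniform.

A row at height $r$ cuts a chord of length $cq$, where $r=q^2c^2/4$. It can contain two points only if $c>1$. In that case $x_+/q$ and $-x_-/q$ are each uniform on $(c/2-1,c/2)$. The expression $j$ vanishes if there is only one point, and its mean is
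$$q^3f(c)/12,\qquad f(c)=(c-1)(c^2+4c-4).$$

Suppose the row contains two adjacent points in the region, and the next row down contains none. The lower chord then lies between two adjacent lattice points. By convexity, the part of the region below that chord lies strictly between the two adjacent lattice lines joining these pairs. So all lower rows are empty too.

The probability that the next row is empty is
$$\Big(1-\sqrt{(c^2-4/q^3)_+}\Big)_+=\big|\{u\in(0,1):q^3<4/(c^2-u^2)\}\big|.$$
Using $dr=q^2c\,dc/2$ and integrating in $q$, we find
$$\kappa_3=\frac{4^{2/3}}{\pi^2}\,\mathcal I,\qquad \mathcal I=\int_0^1\!\!\int_1^\infty\frac{cf(c)}{(c^2-u^2)^{8/3}}\,dc\,du<\infty .$$
Integrate by parts in $c$, put $u=cx$, and integrate over $1<c<1/x$. This gives
$$\mathcal I=\frac3{10}\int_0^1\Big(\frac92x^{-2/3}-18x^{1/3}+6x^{4/3}+\frac{15}2\Big)(1-x^2)^{-5/3}\,dx .$$
The bracket vanishes at $x=1$. By analytic continuation in the last exponent, we may therefore replace the integral of each $x^a(1-x^2)^{-5/3}$ by $\frac12\mathrm B(\frac{a+1}2,-\frac23)$.

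Put $\mathsf b=\mathrm B(\frac13,\frac16)=2^{-1/3}\sqrt3\,\Gamma(\frac13)^3/\pi$. The four beta values are $\frac34\mathsf b$, $0$, $-\frac14\mathsf b$ and $\frac18\mathsf b$. Thus $\mathcal I=\frac{27}{64}\mathsf b$, which gives the stated value of $\kappa_3$. Theorem 3 is proved. ∎

## 10. Short flights

We extend the triangle argument of [MS, §2.4]. For primitive $x\in L$, call the line $\mathbb Rx$ bad if $\Lambda\cap K$ has a point above it.

Suppose $(s,jx)\in\Lambda\cap K$ with $j\ge1$. The triangle with vertices $(0,0)$, $(1,0)$, $(s,jx)$ lies in $K$, apart from its base. Choose a lattice point of this triangle at the least positive distance from the base. With the base it spans a triangle containing no other lattice points, so it has the form $(s',x)$.

Let $K'$ be the reflection of $K$, and represent $\chi(x)$ in $[0,1)$. Then the line is bad exactly when $(\chi(x),x)\in K\cup K'$. Each slice of $K\cup K'$ is a translate of $(B+z)\cup(B+w)$. By Siegel's formula, the number $N$ of bad lines has mean
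$$\mathbb EN=\frac{\xi\,|(B+z)\cup(B+w)|}{2\zeta(n)}.$$

Two bad lines give two linearly independent vectors of $L$ in $2B$. For $n\ge3$ the expected number of such ordered pairs is $(|2B|\xi)^2$ [R]. Theorem 4 follows from
$$1-\mathbb EN\le\mathbb P(N=0)\le1-\mathbb EN+\tfrac12\mathbb E[N(N-1)].\qquad∎$$

## References

Numbering in [MS] and [S] follows the arXiv versions.

[BGW] J. Bourgain, F. Golse, B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, *Comm. Math. Phys.* 190 (1998), 491–508.

[GW] F. Golse, B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas II, *M2AN* 34 (2000), 1151–1163.

[MS] J. Marklof, A. Strömbergsson, The periodic Lorentz gas in the Boltzmann–Grad limit: asymptotic estimates, *Geom. Funct. Anal.* 21 (2011), 560–647; arXiv:1008.3811.

[NSV] P. Nándori, D. Szász, T. Varjú, Tail asymptotics of free path lengths for the periodic Lorentz process: on Dettmann's geometric conjectures, *Comm. Math. Phys.* 331 (2014), 111–137.

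[R] C. A. Rogers, Mean values over the space of lattices, *Acta Math.* 94 (1955), 249–287.

[S] A. Strömbergsson, On the probability of a random lattice avoiding a large convex set, *Proc. London Math. Soc.* 103 (2011), 950–1006; arXiv:1008.3805.

[Si] C. L. Siegel, A mean value theorem in geometry of numbers, *Ann. of Math.* 46 (1945), 340–347.
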